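\documentclass[11pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{float}
\usepackage{microtype}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\newcommand{\claims}{\mathbf{c}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Optimal Bankruptcy Rules for Strategic Agents: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When an estate is divided according to reported claims, the cost of litigation determines whether the claimants report what they are owed.
Zumer, Segal-Halevi and Sarne proved that, with $N$ claimants, the rule TAL--$1/N$ is truthful if and only if a unit of true claim costs at most $1/N$ and a unit of false claim costs at least $1-1/N$.
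They also proved that no piecewise smooth rule is truthful outside this region, and that no other rule of the TAL family is truthful on all of it.

This paper gives a short, self-contained proof of their theorem.
The original proof computes the derivatives of the awards on each linear piece and integrates them.
Ours compares two claim profiles directly, in two cases, and uses no derivatives or integrals.
As a result, the optimality of TAL--$1/N$ extends to all allocation rules, including discontinuous ones.

A similar comparison shows that the random arrival rule is optimal too.
This answers the open question of whether TAL--$1/N$ is the only optimal rule for three or more claimants.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{bankruptcy problem}, an \emph{estate} must be shared by $N$ \emph{claimants} who together are owed more than it is worth.
A court that does not know the debts has to rely on the claimants' reports.
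It can discourage exaggeration by making litigation expensive, but then an honest claimant may prefer to waive part of his debt.

\citet{zumer2026bankruptcy} model this trade-off by charging $p^T$ for each true unit of a claim and $p^F$ for each false unit.
The \emph{truthful region} of a rule consists of the pairs $(p^T,p^F)$ at which nobody gains by misreporting.
Their main result, Theorem~5.21, concerns the rule TAL--$1/N$.
Its truthful region is $0\le p^T\le 1/N$, $p^F\ge 1-1/N$; this region includes that of any piecewise smooth rule; and no other rule in the TAL family attains it.

Their proof, the only one we know of, is based on marginal gains.
It expresses truthfulness through the extreme one-sided derivatives of the awards.
It then splits the claimants into two sets, shows that the sets change finitely often as one claim grows, and computes a derivative for each configuration.
Truthfulness itself, however, compares only two reports at a time. This suggests a first question:
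\begin{quote}
(Q1) \emph{Can the theorem be proved from the awards at two reports, without following the rule between them?}
\end{quote}
A second question was left open by \citet{zumer2026bankruptcy}:
\begin{quote}
(Q2) \emph{For $N\ge3$, does any rule besides TAL--$1/N$ have the largest truthful region?}
\end{quote}

\paragraph{Contribution.}
We answer both questions positively.

\textbf{(Q1): A direct proof.}
Under TAL--$1/N$, a claimant receives either a $1/N$ fraction of his claim or his claim minus a common \emph{deduction}, whichever is larger.
Suppose that one claim grows by $\delta$.
We need its owner's gain to lie between $\delta/N$ and $(1-1/N)\delta$.
It is enough to ask whether the deduction grows by more than $\delta/N$.
In either case, one bound is read from his own award and the other from his rivals' awards (Proposition~\ref{prop:gains}).
Each remaining assertion about incentives follows from a single misreport.
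No regularity is required of the competing rules, so the resulting Theorem~\ref{thm:main} is slightly stronger than the original.

\textbf{(Q2): Another optimal rule.}
The random arrival rule obeys the same two bounds, since a claimant arrives first with probability $1/N$ and last with probability $1/N$.
It differs from TAL--$1/N$ for every $N\ge3$ (Theorem~\ref{thm:ra}).
This result is not used in the proof of Theorem~\ref{thm:main}.

\section{Related Work}\label{sec:related}

We mention only the work that bears on our argument, and refer to \citet{thomson2019how} for the wider literature.
None of the results below is assumed in our proofs.

\subsection{Allocation Rules and Bounds on Awards}

The formal bankruptcy model and the random arrival rule are due to \citet{oneill1982problem}.
\citet{aumann1985game} analyzed the Contested Garment and Talmud rules, and \citet{moreno2006tal} embedded the latter in the TAL family.

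\citet{moreno2004securement} introduced \emph{securement}, under which a claim not exceeding the estate earns at least a $1/N$ fraction of its value.
At the optimal cost rates, the two inequalities of Lemma~\ref{lem:awards} are securement and its dual.
Corollary~\ref{cor:two} is therefore a close relative of their characterization of the Contested Garment rule by securement and self-duality.
Direct comparison of the awards before and after a claim increase is also a familiar technique.
For example, \citet[Proposition~2.11]{schlegel2026bi} uses it to bound the gain between $0$ and $\delta$ for a different class of rules.

\subsection{Costly Claims and Verification}

The cost model and the theorem reproved here belong to \citet{zumer2026bankruptcy}, and we keep several ingredients of their proof.
The symmetric profiles in Corollary~\ref{cor:rates} come from their Lemma~4.2.
The observation that one branch of the TAL formula suffices when $\theta\le1/N$ is their Lemma~5.17.
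Our Lemma~\ref{lem:rival} plays the role of their Lemma~5.18.
Our Lemma~\ref{lem:other} takes its two-claimant computation, and the choice of rivals who claim the whole estate, from their Appendix~B.
The new step is the two-case comparison in Proposition~\ref{prop:gains}, which replaces both their derivative criterion and their computation of slopes.

\citet{ertemel2026enforcement} studies audits when each claim has two possible values, and finds that constrained equal awards needs the fewest audits.
Like Lemma~\ref{lem:awards} and Corollary~\ref{cor:rates}, his lower bound on the gain from exaggeration combines efficiency with the fact that no award exceeds its claim.

\section{Model}\label{sec:model}

This section presents the model of \citet{zumer2026bankruptcy} and the rules to be studied.

\subsection{Allocation Rules}

Fix $N\ge2$, and put
\[
q:=1-\tfrac1N,\qquad\text{so that}\qquad \tfrac1N\le q .
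\]
Given an estate $E>0$, a \emph{profile} is a vector of claims $\claims\in[0,E]^N$.
We write $C=\sum_jc_j$ and $C_{-i}=C-c_i$, and $c_{-i}$ for the claims of the \emph{rivals} of claimant $i$.
A \emph{conflict profile} is one with $C>E$.

An \emph{allocation rule} $\phi$ selects, for each estate and profile, awards that are feasible and efficient:
\[
0\le\phi_i(E,\claims)\le c_i\quad\text{for all }i,
\qquad\qquad
\sum_i\phi_i(E,\claims)=\min(E,C).
\]
In particular, all claims are paid in full when $C\le E$.
When $E$, $i$ and $c_{-i}$ are fixed, we abbreviate
\[
f(t):=\phi_i\bigl(E,(t,c_{-i})\bigr),\qquad t\in[0,E].
\]
The rule is \emph{monotone} if every such $f$ is nondecreasing.
It is \emph{piecewise smooth} if every such $f$ is continuous and, outside a finite set, has a continuous derivative whose one-sided limits are everywhere finite.
We do not assume either property.

\subsection{The TAL and Contested Garment Rules}\label{sec:rules}

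For $\theta\in[0,1]$, the rule \emph{TAL--$\theta$} gives claimant $j$, at a conflict profile, the award
\[
x_j=
\begin{cases}
\min(\theta c_j,\,\alpha) & \text{if } E\le\theta C,\\
\max(\theta c_j,\,c_j-\beta) & \text{if } E>\theta C,
\end{cases}
\]
where $\alpha\ge0$ or $\beta\ge0$ is chosen to make the awards sum to $E$.
All awards move in the same direction as the parameter varies, so every such choice gives the same awards.

For $\theta\le1/N$, one formula covers every profile:
\begin{equation}\label{eq:tal}
x_j=\max(\theta c_j,\,c_j-\beta),\qquad
\sum_jx_j=\min(E,C),\qquad
0\le\beta\le(1-\theta)E .
\end{equation}
Indeed, as $\beta$ crosses this interval, the sum of the maxima falls continuously from $C$ to $\theta C\le\min(E,C)$, so a solution exists.
It gives $\claims$ when $C\le E$, gives $\theta\claims$ when $E=\theta C$, and is the second branch above otherwise.
In each case it agrees with TAL--$\theta$.
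We call $\beta$ the \emph{deduction}.

For $N=2$, the \emph{Contested Garment} rule (CG) gives claimant $i$ the award $(E+c_i-c_j)/2$ at a conflict profile, where $j$ is his rival.

\subsection{Strategic Reporting and Litigation Costs}

The cost rates satisfy $p^F\ge p^T\ge0$.
A claimant with entitlement $s\in[0,E]$ who reports $t\in[0,E]$ has utility
\[
U(t)=f(t)-p^T\min(t,s)-p^F\max(0,\,t-s).
\]

\section{Incentives for Truthful Reporting}\label{sec:incentives}

This section finds the limits that truthfulness places on an arbitrary rule.

\begin{definition}[Truthful and optimal rules]\label{def:truthful}
A rule is \emph{$(p^T,p^F)$-truthful} if $U(s)\ge U(t)$ for all $E$, $i$, $c_{-i}$ and all $s,t\in[0,E]$ with $s+C_{-i}>E$.
The class $\OPT_N$ consists of the monotone, piecewise smooth rules that are $(1/N,q)$-truthful.
\end{definition}

Written out, the condition $U(s)\ge U(t)$ reads
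\begin{align}
f(s)-f(t)&\ge p^T(s-t) &&\text{if } t<s, \label{eq:under}\\
f(t)-f(s)&\le p^F(t-s) &&\text{if } t>s. \label{eq:over}
\end{align}

\begin{lemma}[Bounds on truthful awards]\label{lem:awards}
Let $\phi$ be $(p^T,p^F)$-truthful, let $\claims$ be a conflict profile, and put $m_i:=\max(0,\,E-C_{-i})$. Then
\[
p^Tc_i\;\le\;\phi_i(E,\claims)\;\le\;m_i+p^F(c_i-m_i).
\]
\end{lemma}
\begin{proof}
If $c_i=0$, all three expressions vanish. Otherwise $m_i<c_i$.
The left inequality is \eqref{eq:under} with $s=c_i$ and $t=0$.
For the right one, every $s\in(m_i,c_i)$ has $s+C_{-i}>E$, so \eqref{eq:over} and $f(s)\le s$ give $f(c_i)\le s+p^F(c_i-s)$.
Let $s$ decrease to $m_i$.
\end{proof}

\begin{corollary}[Necessary cost rates]\label{cor:rates}
If some rule is $(p^T,p^F)$-truthful, then $p^T\le1/N$ and $p^F\ge q$.
\end{corollary}
\begin{proof}
Let all claims equal $z\in[E/(N-1),E]$, so that every $m_i$ is zero.
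Summing Lemma~\ref{lem:awards} over the claimants gives $p^TNz\le E\le p^FNz$.
Take $z=E$ on the left and $z=E/(N-1)$ on the right.
\end{proof}

\begin{corollary}[Two claimants]\label{cor:two}
For $N=2$, any $(\frac12,\frac12)$-truthful rule is CG.
\end{corollary}
\begin{proof}
At a conflict profile $m_i=E-c_j$, so Lemma~\ref{lem:awards} gives $\phi_i(E,\claims)\le(E+c_i-c_j)/2$.
Both sides sum to $E$ over the two claimants, so equality holds for each.
\end{proof}

\section{The Parameterized TAL Rule}\label{sec:tal}

We first show that TAL--$1/N$ attains the limits of Corollary~\ref{cor:rates}, and then examine the rest of the family.

\subsection{The Gain from a Larger Claim}

In this subsection $\theta=1/N$, so \eqref{eq:tal} becomes $x_j=\max(c_j/N,\,c_j-\beta)$ with $0\le\beta\le qE$.

\begin{lemma}[Some rival bears the full deduction]\label{lem:rival}
At a conflict profile, every claimant $i$ has a rival $j$ with $x_j=c_j-\beta$.
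\end{lemma}
\begin{proof}
We have $x_i\le\max(E/N,\,E-\beta)=E-\beta$.
The rivals thus share at least $\beta$, and one of them has $(N-1)x_j\ge\beta$.
If $x_j\ne c_j-\beta$, then $c_j=Nx_j$ and $x_j>c_j-\beta=Nx_j-\beta\ge x_j$, which is impossible.
\end{proof}

\begin{proposition}[Gain bounds for TAL--$1/N$]\label{prop:gains}
Suppose that raising $c_i$ by $\delta>0$ turns a profile $\claims$ into a conflict profile $\claims'$, and let $\Delta$ be the change in the award of claimant $i$. Then
\begin{equation}\label{eq:gains}
\Delta\ge\delta/N,\qquad\text{and if $C\ge E$, then also}\qquad \Delta\le q\delta .
\end{equation}
\end{proposition}
\begin{proof}
Use primes for the quantities at $\claims'$, and put $b:=\beta'-\beta$.
Let $L:=\sum_{j\ne i}(x_j-x'_j)$ be the amount that the rivals give up.
By efficiency, $\Delta\ge L$, with equality if $C\ge E$.

Each award is a maximum of two terms, so its change lies between the changes of those terms.
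These changes are
\[
\delta/N\ \text{ and }\ \delta-b\quad\text{for claimant } i,
\qquad\qquad
0\ \text{ and }\ {-b}\quad\text{for each rival.}
\]

\emph{Case $b\le\delta/N$.}
Both terms of claimant $i$ grow by at least $\delta/N$, so $\Delta\ge\delta/N$.
Each rival gives up at most $\delta/N$, so if $C\ge E$, then $\Delta=L\le q\delta$.

\emph{Case $b>\delta/N$.}
Both terms of claimant $i$ grow by at most $q\delta$, so $\Delta\le q\delta$.
No rival's award grows.
By Lemma~\ref{lem:rival}, some rival has $x'_j=c_j-\beta'$, whereas $x_j\ge c_j-\beta$.
Hence $\Delta\ge L\ge b>\delta/N$.
\end{proof}

The next lemma plays no part in the analysis of incentives.
It is needed only because regularity is included in the definition of $\OPT_N$.

\begin{lemma}[Regularity]\label{lem:regular}
TAL--$1/N$ is monotone and piecewise smooth.
\end{lemma}
\begin{proof}
Monotonicity follows from \eqref{eq:gains} and from full payment when $C\le E$.
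Now fix $E$ and $c_{-i}$, and specify which term attains each maximum and the minimum in \eqref{eq:tal}.
The corresponding solutions $(c_i,\beta)$ form a compact convex set, on which $x_i$ is linear.
So the graph of $f$ is a finite union of compact convex sets.
A nonempty convex subset of a graph is a segment or a point.
Thus finitely many closed intervals cover $[0,E]$, with $f$ affine on each, and $f$ is continuous and piecewise linear.
\end{proof}

\subsection{The Optimal Parameter}

\begin{lemma}[The other values of $\theta$]\label{lem:other}
If $\theta>1/N$, or if $\theta<1/N$ and $N\ge3$, then TAL--$\theta$ is not $(1/N,q)$-truthful.
If $N=2$ and $\theta\le\frac12$, then TAL--$\theta$ is CG.
\end{lemma}
\begin{proof}
\emph{Case $\theta>1/N$.}
Let every rival claim $E$.
Whether claimant $i$ reports $s=E$ or $t=E/(N\theta)<E$, all claims satisfy $\theta c_j\ge E/N$.
The first branch then applies with $\alpha=E/N$, so $f(s)=f(t)=E/N$.
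This violates \eqref{eq:under}.

\emph{Case $\theta<1/N$ and $N\ge3$.}
Let every rival claim $E$, and let $c_i=E/2$.
In \eqref{eq:tal}, two rivals receive at least $E-\beta$ each, so $\beta\ge E/2$.
Hence $x_i=\theta c_i<c_i/N$, which violates Lemma~\ref{lem:awards}.

\emph{Case $N=2$ and $\theta\le\frac12$.}
At a conflict profile, take $\beta=(C-E)/2\le E/2$.
Then $c_i-\beta=(E+c_i-c_j)/2\ge c_i/2\ge\theta c_i$ for both claimants, so the CG awards solve \eqref{eq:tal}.
\end{proof}

\begin{theorem}[Optimality of TAL--$1/N$]\label{thm:main}
Let $N\ge2$.
\begin{enumerate}
\item[(a)] TAL--$1/N$ is $(p^T,p^F)$-truthful if and only if $p^T\le\frac1N$ and $p^F\ge1-\frac1N$.
It belongs to $\OPT_N$, and no allocation rule is truthful outside this region.
\item[(b)] For $N\ge3$, TAL--$\theta$ belongs to $\OPT_N$ if and only if $\theta=1/N$.
\item[(c)] For $N=2$, TAL--$\theta$ belongs to $\OPT_2$ if and only if $\theta\le\frac12$.
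All these parameters give CG, which is the only $(\frac12,\frac12)$-truthful allocation rule.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Optimality.}
Let $p^T\le1/N$, $p^F\ge q$ and $s+C_{-i}>E$.
For $t<s$, the first bound in \eqref{eq:gains}, applied to the increase from $t$ to $s$, gives \eqref{eq:under}.
For $t>s$, the second bound, applied to the increase from $s$ to $t$, gives \eqref{eq:over}.
So TAL--$1/N$ is truthful at these rates, and it belongs to $\OPT_N$ by Lemma~\ref{lem:regular}.
By Corollary~\ref{cor:rates}, no rule is truthful at any other rates.

\emph{Uniqueness.}
Parts (b) and (c) follow from part (a), Lemma~\ref{lem:other} and Corollary~\ref{cor:two}.
\end{proof}

\section{The Random Arrival Rule}\label{sec:ra}

This section turns to (Q2).
Suppose that the claimants arrive one at a time, and each is paid as much of his claim as the remaining estate allows.
Claimant $i$ then receives
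\begin{equation}\label{eq:arrival}
\min\bigl(c_i,\ \max(0,\,E-P)\bigr),
\end{equation}
where $P$ is the total claim of those who precede him.
The \emph{random arrival rule} (RA) of \citet{oneill1982problem} averages these payments over all $N!$ orders.

\begin{theorem}[Optimality of the random arrival rule]\label{thm:ra}
RA belongs to $\OPT_N$ for every $N\ge2$. For $N\ge3$, it differs from TAL--$1/N$.
\end{theorem}
\begin{proof}
\emph{Optimality.}
In each order the payments are feasible and efficient, and \eqref{eq:arrival} is continuous, piecewise linear and nondecreasing in $c_i$.
The average inherits these properties.

Raise $c_i$ by $\delta$ within $[0,E]$.
In every order, \eqref{eq:arrival} grows by an amount in $[0,\delta]$.
If $i$ is first, it grows by exactly $\delta$.
If $i$ is last and $C\ge E$, it does not change, since $\max(0,E-C_{-i})\le c_i$.
Each of these positions occurs in a $1/N$ fraction of the orders.
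Hence RA satisfies \eqref{eq:gains}, and truthfulness follows as in Theorem~\ref{thm:main}.

\emph{Difference from TAL--$1/N$.}
For $N\ge3$, take $\claims=(E,E/2,E/2,0,\dots,0)$.
Claimant~$2$ is paid $E/2$ if he precedes claimant~$1$ and nothing otherwise, so RA gives him $E/4$.
TAL--$1/N$ has deduction $\beta=E/3$ and awards $(2E/3,E/6,E/6,0,\dots,0)$.
\end{proof}

Conditions \eqref{eq:under} and \eqref{eq:over} are preserved by weighted averages of rules, as are monotonicity and piecewise smoothness.
So for $N\ge3$, the class $\OPT_N$ contains a continuum of rules.

\section{Conclusion and Future Work}\label{sec:conclusion}

The optimality of TAL--$1/N$ follows from comparing the growth of its deduction with $\delta/N$.
Table~\ref{tab:summary} matches each step of the original proof with its replacement.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.21\textwidth}p{0.39\textwidth}p{0.29\textwidth}}
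\hline
Assertion & \citet{zumer2026bankruptcy} & This paper\\
\hline
No rule does better
& Integration between kinks and a derivative criterion (4.2--4.4)
& One bound on awards, summed (\ref{lem:awards}, \ref{cor:rates})\\
TAL--$1/N$ is truthful
& The same criterion, changes of sets, a cited continuity result, and a list of slopes (4.3, 5.2, 5.14--5.19)
& Two profiles, two cases (\ref{lem:rival}, \ref{prop:gains})\\
Uniqueness within the TAL family
& Extremal gains and linear cost dependence (4.6, 4.7, 5.20)
& One misreport for each excluded $\theta$ (\ref{lem:other})\\
Uniqueness for $N=2$
& Integration of a constant gain (5.12, 5.13)
& The same bound on awards (\ref{cor:two})\\
\hline
\end{tabular}
\caption{The two proofs. Numbers in parentheses refer to statements in the respective paper.}
\label{tab:summary}
\end{table}

With two claimants, the largest truthful region determines the rule.
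With three or more it does not (Theorem~\ref{thm:ra}), and this leaves two directions for further study.
The first is to describe the convex class $\OPT_N$, for instance through its extreme points.
The second is to find fairness requirements that select a single rule from it.

\begin{thebibliography}{8}

\bibitem[Aumann and Maschler(1985)]{aumann1985game}
R.~J. Aumann and M.~Maschler.
\newblock Game theoretic analysis of a bankruptcy problem from the Talmud.
\newblock \emph{Journal of Economic Theory}, 36(2):195--213, 1985.

\bibitem[Ertemel(2026)]{ertemel2026enforcement}
S.~Ertemel.
\newblock An enforcement foundation for constrained equal awards.
\newblock arXiv:2611.26247, 2026.

\bibitem[Moreno-Ternero and Villar(2004)]{moreno2004securement}
J.~D. Moreno-Ternero and A.~Villar.
\newblock The Talmud rule and the securement of agents' awards.
\newblock \emph{Mathematical Social Sciences}, 47(2):245--257, 2004.

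\bibitem[Moreno-Ternero and Villar(2006)]{moreno2006tal}
J.~D. Moreno-Ternero and A.~Villar.
\newblock The TAL-family of rules for bankruptcy problems.
\newblock \emph{Social Choice and Welfare}, 27(2):231--249, 2006.

\bibitem[O'Neill(1982)]{oneill1982problem}
B.~O'Neill.
\newblock A problem of rights arbitration from the Talmud.
\newblock \emph{Mathematical Social Sciences}, 2(4):345--371, 1982.

\bibitem[Schlegel(2026)]{schlegel2026bi}
C.~Schlegel.
\newblock Bi-compositional division rules.
\newblock arXiv:2609.01489, 2026.

\bibitem[Thomson(2019)]{thomson2019how}
W.~Thomson.
\newblock \emph{How to Divide When There Isn't Enough}.
\newblock Cambridge University Press, 2019.

\bibitem[Zumer et~al.(2026)Zumer, Segal-Halevi, and Sarne]{zumer2026bankruptcy}
Y.~Zumer, E.~Segal-Halevi, and D.~Sarne.
\newblock Bankruptcy rules for strategic agents.
\newblock arXiv:2611.04859, 2026.

\end{thebibliography}

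\end{document}
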